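\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\sm}{\smallsetminus}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Finger moves and universal surgery models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman and Krushkal reduced $4$-dimensional topological surgery, for all fundamental groups, to a collection of $1/2$-$\pi_1$-null models. We give a short proof of their theorem. The $\pi_1$-null spheres are produced by surgery on circles, followed by one finger move on each belt sphere, with no use of link homotopy or handle slides. The $2$-Engel relation enters through a computation of a few lines. The argument also shows that spheres with a single double point suffice.
\end{abstract}

\maketitle

\section{Introduction}

Topological surgery in dimension four is a theorem for \emph{good} fundamental groups. The surgery conjecture is the same assertion with no condition on the group. It concerns degree one normal maps from compact topological $4$-manifolds to Poincar\'e pairs that are ${\mathbb Z}[\pi_1]$-homology equivalences on the boundary, and it predicts that such a map with zero Wall obstruction is normally bordant to a homotopy equivalence. Good groups include the trivial group \cite{F0}, elementary amenable groups \cite{F1}, and groups of subexponential growth \cite{FT, KQ}. Two recent preprints, not used here, announce that all amenable groups are good \cite{K} and that non-abelian free groups are not \cite{O}.

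A collection of surgery problems is \emph{universal} if its solvability is equivalent to the surgery conjecture. The classical example consists of thickenings of transverse pairs of capped gropes \cite{CF, F1, FQ}. Freedman and Krushkal \cite{FK2} discovered that one of the two gropes can be traded for a $\pi_1$-null sphere. In their \emph{$1/2$-$\pi_1$-null models} an immersed sphere $S$ meets a sphere-like capped grope $G^c$ in one point, and further capped gropes $H^c$ span the double point loops of $S$. This paper gives a simpler proof of their main result.

\begin{thm}[Freedman--Krushkal] \label{main} \sl
The $1/2$-$\pi_1$-null surgery models form a universal collection. So do those in which all capped gropes have a prescribed height $h\geq 1$.
\end{thm}

The difficulty is to find $\pi_1$-null spheres that are disjoint from each other, and the proof rests on the following observation. Surger a $4$-manifold $H$ along a circle representing $x\in\pi_1H$. The complement of the belt sphere still has fundamental group $\pi_1H$, and $x$ is now a meridian. A finger move of this sphere through itself therefore imposes the $2$-Engel relation $[x,x^y]=1$, where both $x$ and $y$ are arbitrary. Different relations use disjoint spheres. If $H$ is a thickened grope of height two, finitely many such relations kill its attaching curve. That curve then bounds a disk missing all the belt spheres, and this disk supplies the one remaining sphere.

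Much of the plan comes from \cite{FK2} and its predecessor \cite{FK1}: applying the Engel relation to the bottom two stages of a grope, stabilizing, and using the upper stages as duals. The link between that relation and singularities of surfaces is developed in \cite{FK1}, and the effect of a finger move on the fundamental group is due to Casson \cite{C}. What changes is the construction of the spheres. In \cite{FK2} the nilpotency of $2$-Engel groups is refined to a normal form in the Milnor group. The normal form is realized by a band sum of special links, a link homotopy is rearranged to respect the bands, and two rounds of handle slides produce a homotopically trivial link. The observation above replaces all of these steps. Since it accepts arbitrary Engel relators, we only need to know that $2$-Engel groups are metabelian, and we prove this directly.

Section \ref{Engel section} contains this computation and recalls two moves on surfaces. The surgery models are defined in section \ref{models section}, and theorem \ref{main} is proved in section \ref{proof section}. Section \ref{one section} reduces further to spheres with one double point.

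\section{The $2$-Engel relation and finger moves} \label{Engel section}

Write $[a,b]=aba^{-1}b^{-1}$ and $x^y=yxy^{-1}$, and let $\pi''$ denote the second derived subgroup of a group $\pi$. The next lemma is a weak form of a classical theorem of Hopkins and Levi \cite{H, L}. Passing to endomorphisms of a normal closure is a standard device, cf.\ \cite[Section 12.3]{R}.

\begin{lemma} \label{Engel lemma} \sl
Every element of $\pi''$ lies in the normal closure of finitely many elements $[x_k,x_k^{y_k}]$, where $x_k,y_k\in\pi$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the quotient of $\pi$ by all relations $[x,x^y]=1$. It suffices to show that any two commutators in $\Gamma$ commute. The normal closure of each element of $\Gamma$ is abelian. Fix $x\in\Gamma$, write its normal closure $V$ additively, and let $\Gamma$ act on $V$ by conjugation. For $g\in\Gamma$ and $v\in V$, the element $(g-1)v=[g,v]$ lies in the normal closure of $g$, so it is fixed by $g$. Thus $(g-1)^2=0$ in ${\rm End}(V)$, that is, $g=2-g^{-1}$. Applying this to $ag$, $a$ and $g$ gives
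\[
a(g-1)=(2-g^{-1}a^{-1})-(2-a^{-1})=(1-g^{-1})a^{-1}=(g-1)a^{-1}
\]
for all $a,g\in\Gamma$. Consequently
\[
ab(g-1)=a(g-1)b^{-1}=(g-1)(ba)^{-1}=ba(g-1).
\]
Evaluating at $x$, we see that $a^{-1}b^{-1}ab$ commutes with $[g,x]$.
\end{proof}

From now on manifolds are oriented and, except for solutions of surgery problems, smooth. Surfaces are in general position. We use two standard moves.

\smallskip

\noindent{\bf Finger moves} (\cite[Lecture I]{C}, \cite[Section 1.5]{FQ}). Let $S$ be a closed immersed surface in a connected $4$-manifold $M$, let $x\in\pi_1(M\sm S)$ be a meridian of one component, and let $y\in \pi_1(M\sm S)$ be arbitrary. Pushing that component through itself along an arc determined by $y$ changes the fundamental group of the complement to
\[
\pi_1(M\sm S)\,/\,\langle\!\langle\,[x,x^y]\,\rangle\!\rangle .
\]
The move is supported near the arc, so it can be kept away from any other surfaces.

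\smallskip

\noindent{\bf Tubing} (Norman's trick \cite{N}). Let $T$ be an embedded sphere with trivial normal bundle, meeting an immersed sphere $S$ in exactly one point, and let $D$ be a surface disjoint from $T$. The interior intersections of $D$ with $S$ can be removed by tubing $D$, along disjoint arcs in $S$, into distinct parallel copies of $T$. This creates no double points of $D$ and does not affect its normal Euler number or boundary framing.

\section{Surgery problems} \label{models section}

A disk-like \emph{capped grope} of height $1$ is a connected surface with one boundary circle, together with disks, the \emph{caps}, attached along a symplectic basis of curves. Replacing the caps with capped gropes of height $h$ gives one of height $h+1$. This contractible $2$-complex has a standard embedding in ${\mathbb R}^3$, and its thickening in ${\mathbb R}^3\times{\mathbb R}$ is a $2$-handle \cite[Chapter 2]{FQ}. A \emph{framed} capped grope in a $4$-manifold is one that extends to an immersion of this handle, and its \emph{core} is the image of the core of the handle.

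As in \cite{FT}, capital letters indicate a $4$-manifold: a \emph{Capped Grope} is the thickening with self-plumbings introduced in the caps. We require each cap to have equally many positive and negative self-plumbings. This only shrinks the collection of models, and it makes the normal framing of a cap agree with the zero framing used in Kirby diagrams. Since local double points can be added in cancelling pairs, it is immaterial whether embedded caps, or embedded spheres below, are admitted.

We need two standard operations. Both preserve cores up to homotopy rel boundary.

\smallskip

\noindent{\bf (G1) Parallel copies.} {\sl In a Capped Grope, any family of parallel copies of the core may be replaced with framed capped gropes of the given height, with the same framed boundaries, whose only intersections are between caps.}

Indeed, translate the $2$-complex in the ${\mathbb R}$ direction before plumbing.

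\smallskip

\noindent{\bf (G2) Contraction.} {\sl Suppose finitely many framed capped gropes of height $h+1\geq 2$ have intersections and self-intersections only between caps. Then any neighborhood of their union contains disjoint Capped Gropes of height $h$ with the same framed attaching circles.}

For this, contract the top-stage surfaces one at a time \cite[Section 2.3]{FQ}. Each becomes a new cap that uses two oppositely oriented copies of each of its old caps, so the signs of its double points cancel. After each contraction, push the remaining old caps off the new one. This homotopy creates intersections only among the remaining old caps.

\smallskip

Let $N$ be a compact connected $4$-manifold with a framed link in its boundary. Write $\wh N$ for the result of attaching $2$-handles along the link, and $N^c$ for the result of attaching given Capped Gropes instead. Thus $N^c$ is obtained from $\wh N$ by plumbings. Each plumbing identifies two balls, so
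\begin{equation} \label{wedge}
N^c\,\simeq\,\wh N\vee S^1\vee\dots\vee S^1,
\end{equation}
and the quotient map $\wh N\to N^c$ is the inclusion of the first summand.

Let $X$ be a compact $4$-manifold homotopy equivalent to a wedge of circles and $2$-spheres. Its boundary is connected, by duality. A \emph{solution} of $X$ is a compact topological $4$-manifold $W$, homotopy equivalent to a wedge of circles, with $\partial W=\partial X$ and with an isomorphism $\pi_1W\cong\pi_1X$ that respects the maps from $\pi_1\partial X$. Solvability depends only on $\partial X$ and the homomorphism $\pi_1\partial X\to\pi_1X$.

The \emph{classical models} are the manifolds
\[
X=D^4\cup A\cup B,
\]
where the Capped Gropes $A$ and $B$ are attached along the components $\alpha$ and $\gamma$ of the zero-framed Hopf link. Like \cite{FK2}, we start from the classical reduction (\cite{CF, F1}, \cite[Sections 2.7, 5.1]{FQ}): {\sl for any fixed heights of $A$ and $B$, the surgery conjecture holds for all groups if and only if all these manifolds have solutions.} Our normalization of the caps is provided by (G2).

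To define the models of \cite{FK2}, let $K$ be a regular neighborhood of an immersed sphere $S$ with $r$ double points and homological self-intersection $S\cdot S=0$. Join the two preimages of each double point by an arc in $S^2$, keeping the arcs embedded and disjoint. Their images are the \emph{double point loops}. The \emph{standard link} in $\partial K$ consists of a meridian of $S$, framed by a normal disk, and normal push-offs of the double point loops, framed as for kinky handles \cite{C}. Explicitly, $K$ has a Kirby diagram consisting of a zero-framed unknot $s$ and dotted untwisted Whitehead doubles $w_1,\dots,w_r$ of $r$ meridians of $s$. The standard link consists of the zero-framed meridians of $s,w_1,\dots,w_r$.

A \emph{$1/2$-$\pi_1$-null model of height $h$} is a manifold $P=K^c$, where Capped Gropes of height $h$ are attached along the standard link. Its spine is $(G^c\vee S)\cup H^c$: the grope on the meridian of $S$, closed up by the normal disk, is $G^c$, and the other gropes form $H^c$.

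The manifold $\wh K$ is a punctured $S^2\times S^2$. By (\ref{wedge}), $S$ is $\pi_1$-null in $P$, and $\pi_2P$ is free over ${\mathbb Z}[\pi_1P]$ on two \emph{basis spheres}, namely $S$ and the core of $G^c$. Attaching $3$-cells along them gives a space $P^+$ homotopy equivalent to a wedge of circles. The intersection form of $P$ is nonsingular, with a Lagrangian spanned by $S$. So, as for the classical models, $P\to P^+$ is an unobstructed surgery problem, and the surgery conjecture would provide a solution of $P$. The content of theorem \ref{main} is the converse.

\section{Proof of theorem \ref{main}} \label{proof section}

Assume that all $1/2$-$\pi_1$-null models of height $h$ have solutions. We must solve a classical model $X=D^4\cup A\cup B$, where $A$ has height $h+1$ and $B$ has height $h+3$.

Let $H$ be the thickening of the bottom two stages of $B$. Then $B=H^c$, where the attached Capped Gropes have height $h+1$, and $\wh H$ is a $2$-handle with attaching curve $\gamma$. The bottom surface expresses $\gamma$ as a product of commutators of curves that bound second-stage surfaces. Hence $\gamma\in(\pi_1H)''$, and lemma \ref{Engel lemma} gives elements $x_k,y_k\in\pi_1H$ such that
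\begin{equation} \label{gamma}
\gamma\in\langle\!\langle\,[x_1,x_1^{y_1}],\dots,[x_n,x_n^{y_n}]\,\rangle\!\rangle .
\end{equation}

Represent the conjugacy classes of the $x_k$ by disjoint circles $c_k$ in the interior of $H$. Homotopic links in a $4$-manifold are isotopic, so these circles bound disjoint embedded disks in the $4$-ball $\wh H$. Surger $H$ along the $c_k$, with the framings given by these disks, and call the result $H_1$. Then
\[
\wh H_1\cong\wh H\,\#\,n(S^2\times S^2).
\]
One factor of the $k$th summand is the belt sphere $S_k\subset H_1$ of the surgery. The other is a sphere $T_k\subset\wh H_1$, obtained by closing up the $k$th disk.

Put $N=D^4\cup H_1$, with the framed link consisting of $\alpha$ and the attaching circles of the upper stages of $B$. Then $\wh N$ is a punctured connected sum of $n+1$ copies of $S^2\times S^2$, and $N^c$ is the result of surgery on $X$ along the $c_k$. These circles are null-homotopic in $X$, so neither the boundary nor the fundamental group has changed. It therefore suffices to solve $N^c$.

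The complement $H_1\sm\bigcup S_k\cong H\sm\bigcup c_k$ has fundamental group $\pi_1H$, and $x_k$ is a meridian of $S_k$. Perform one finger move on each $S_k$, inside $H_1$ and away from all the other spheres, to impose the relation $[x_k,x_k^{y_k}]=1$. We keep the name $S_k$ for the result. By (\ref{gamma}), $\gamma$ now bounds an immersed disk in $H_1\sm\bigcup S_k$. Together with the standard disk for $\gamma$ in $D^4$, it forms a sphere $S_0\subset N$ disjoint from $S_1,\dots,S_n$.

The sphere $S_0$ lies in $D^4\cup\wh H_1\cong(S^2\times D^2)\,\#\,n(S^2\times S^2)$. It misses the $S_k$, so its homology class involves none of the $T_k$, and hence $S_0\cdot S_0=0$. Let $T_0\subset\wh N$ be the union of the standard disk for $\alpha$ in $D^4$ and the core of the $2$-handle on $\alpha$. This embedded sphere has trivial normal bundle, meets $S_0$ once, and is disjoint from $\wh H_1$. Remove all intersections of $T_1,\dots,T_n$ with $S_0$ by tubing them into parallel copies of $T_0$.

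The spheres $S_0,\dots,S_n$ and $T_0,\dots,T_n$ now satisfy the hypotheses of the following lemma.

\begin{lemma} \label{models lemma} \sl
Let $N^c$ be obtained from $N$ by attaching Capped Gropes of height $h+1$, and suppose $\wh N$ is homotopy equivalent to a wedge of $2m$ two-spheres. Suppose there are

1) $m$ disjoint immersed spheres $S_i\subset N$ with $S_i\cdot S_i=0$, and

2) $m$ disjoint embedded spheres $T_i\subset\wh N$ with trivial normal bundles, such that $T_i$ meets $S_i$ in one point and misses $S_j$ for $j\neq i$.

\noindent Then the $S_i$ are the spheres of disjoint $1/2$-$\pi_1$-null models $P_i\subset N^c$ of height $h$. If each $P_i$ has a solution, so does $N^c$.
\end{lemma}

\begin{proof}
We first span the double point loops by disks in $\wh N$. The complement $\wh N\sm\bigcup T_i$ is simply connected, because $\wh N$ is and a meridian of $T_i$ bounds the punctured sphere $S_i$. Choose the double point loops of the $S_i$ in this complement, and span them there by immersed disks that leave the spheres in a normal direction. Modify these disks in three steps.

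First, give them the standard framings by boundary twisting \cite[Section 1.3]{FQ}. Each twist changes the framing by $\pm1$ at the cost of an intersection with some $S_i$. Second, remove every intersection and self-intersection of the disks by pushing one sheet along the other and across its boundary \cite[Section 2.5]{FQ}. This preserves the framings and creates only intersections with the $S_i$. Third, remove all interior intersections with the $S_i$ by tubing into parallel copies of the $T_i$. The tubes can avoid the double point loops, since disjoint arcs do not separate $S^2$. The disks are now framed, embedded and disjoint, and their interiors miss all $S_i$ and $T_i$.

Let $K_i\subset N$ be a thin regular neighborhood of $S_i$. Outside the $K_i$, these disks and the spheres $T_i$ form disjoint embedded framed disks bounded by the standard links. By transversality to the cocores, we may assume that they meet the $2$-handles attached to $N$ in parallel copies of the cores. Pass to $N^c$ and replace these copies with capped gropes, using (G1). A planar surface with capped gropes of height $h+1$ glued to its inner boundary circles is again a capped grope of height $h+1$, so each disk becomes a framed capped grope. (A disk that misses the $2$-handles is replaced with an embedded capped grope inside its own thickening.) The only intersections are between caps. By (G2) we obtain disjoint Capped Gropes of height $h$, attached to the $K_i$ along the standard links. These form the models $P_i$.

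The spheres $S_i,T_i$ have a unimodular intersection matrix, so they are a basis of $H_2(\wh N)$. By (\ref{wedge}) their images are a basis of $\pi_2N^c$ over ${\mathbb Z}[\pi_1N^c]$. Since (G1) and (G2) preserve cores, these images are homotopic to the basis spheres of the $P_i$. Thus the space $Y=N^c\cup\bigcup P_i^+$, obtained by attaching $3$-cells along this basis, is homotopy equivalent to a wedge of circles.

Now let $W_i$ be a solution of $P_i$, and form $W$ from $N^c$ by replacing each $P_i$ with $W_i$. The spaces $P_i^+$ and $W_i$ are aspherical, and their fundamental groups are identified compatibly with $\partial P_i$. So the identity of $\partial P_i$ extends to a homotopy equivalence $P_i^+\to W_i$. Extending by the identity elsewhere gives a homotopy equivalence $Y\to W$ that fixes $\partial N^c$. Hence $W$ is a solution of $N^c$.
\end{proof}

By assumption the models supplied by the lemma have solutions. So $N^c$, and with it $X$, has a solution. This proves theorem \ref{main}. \qed

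\section{Spheres with one double point} \label{one section}

When $r=1$ the diagram $s\cup w_1$ of section \ref{models section} is the Whitehead link. The boundary of the model is then zero-framed surgery on one of the links Wh(Bing(Wh)) that appear in the slicing formulation of theorem \ref{main} in \cite{FK2, FK3}. A second application of lemma \ref{models lemma} reduces the general model to this case.

\begin{thm} \label{one} \sl
For each $h\geq1$, the $1/2$-$\pi_1$-null models of height $h$ whose sphere has exactly one double point form a universal collection.
\end{thm}

\begin{proof}
Assume these models have solutions. By theorem \ref{main} it suffices to solve an arbitrary model $K^c$ of height $h+1$. Exchange dots and zeros in the diagram of $K$, so that $s$ is dotted and $w_1,\dots,w_r$ are zero-framed. The resulting manifold $N$ has the same boundary as $K$. Attach the same Capped Gropes along the same framed link. In $\wh N$ the handle on the meridian of $s$ cancels the $1$-handle, leaving a punctured connected sum of $r$ copies of $S^2\times S^2$.

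The manifolds $K^c$ and $N^c$ have the same boundary. Collapsing $K$, respectively $N$, to a point gives the same space, and by (\ref{wedge}) neither collapse changes the fundamental group. So it suffices to solve $N^c$.

The curves $w_j$ lie in disjoint solid tori in $\partial(S^1\times D^3)$, and each becomes a trivial circle in its solid torus after one crossing change. They therefore bound disjoint disks in $S^1\times D^3$ with one double point each. Adding the cores of the $2$-handles gives disjoint spheres $S_j\subset N$ with $S_j\cdot S_j=0$. Let $T_j\subset\wh N$ be the union of the cocore of the handle on $w_j$ and the core of the handle on its meridian. Lemma \ref{models lemma} applies to these spheres, and shows that $N^c$ has a solution.
\end{proof}

\end{document}
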